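\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted equation without loss of regularity]
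{The twisted cohomological equation over homogeneous flows without loss of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Sobolev estimates for the equation $(X+m)f=g$ over the geodesic flow, in every unitary representation of $SL(2,\RR)$ and for every complex $m\neq0$. No derivative is lost at any order other than $\abs{\re m}/2$. At that order, if it is positive, exactly one logarithm is lost. A single splitting of the non-homogeneous equation is bounded at all higher orders. For $\re m\neq0$, the estimates and splittings without loss extend to every one-parameter subgroup of every connected Lie group, in every unitary representation. Finitely many resonant orders must be excluded, and on $L^2(G/\Gamma)$ the estimate fails at each of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
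The KAM approach to local rigidity of algebraic actions \cite{DK} leads to twisted cohomological equations
\begin{align}\label{eq:main}
(X+m)f=g.
\end{align}
One needs estimates for $f$ when $g$ is a coboundary. One also needs a \emph{splitting}, that is, a decomposition $g=(X+m)Rg+Eg$ of an arbitrary $g$, where $E$ vanishes on coboundaries and the same operators $R$, $E$ are controlled in all high norms.

Wang \cite{W1} obtained both for the geodesic flow, for real $m\neq0$ and unitary representations of $SL(2,\RR)$ with a spectral gap. Her theorem requires $\frac{\abs m}{2}+8$ derivatives of $g$ and loses $\frac{\abs m}{2}+3$ of them. In \cite{W2} she treated $\RR$-split elements of semisimple Lie algebras, again for real $m$ and under a spectral gap hypothesis, with estimates that lose two derivatives.

We show that nothing is lost, either in the solution or in the splitting, outside an explicit set of resonant orders. For $\re m\neq0$ this requires no hypothesis on the Lie group, the element $X$ or the unitary representation. In particular $\ad X$ may have Jordan blocks and a large neutral space. We also treat $\re m=0$, show that the resonant orders are true exceptions, and give a version for maps and H\"older norms.

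\subsection{History and method}
The untwisted equations over the horocycle and geodesic flows were studied in irreducible representations in \cite{FF} and \cite{M}, and \cite{W1} follows that approach. The closest work to ours is \cite{W2}, which uses Mackey theory and the Mellin transform. In its setting it already identifies $m/\chi$, with $\chi$ the top Lyapunov exponent, as the order from which a solution is automatically regular. Theorem \ref{th:gen}(3) extends that fact. Twists of modulus one were treated in \cite{W3}, with a loss of more than one derivative.

For Anosov flows on closed manifolds, regularity without loss above a threshold is known from microlocal analysis \cite{DZ,G,BL}. Thus for the geodesic flow on a compact quotient that part of Theorem \ref{th:sl2} is not new. Those results do not cover general representations or partially hyperbolic flows.

Let $\re m>0$ and $T_t=e^{t(X+m)}$. Equation \eqref{eq:main} has two formal solutions, $\int_0^\infty T_{-t}g\,dt$ and $-\int_0^\infty T_tg\,dt$, which are regular in complementary directions. This classical observation is used in \cite{LMM,KS}. We write $I=A+B$, where the full Sobolev norm of $Af$ is controlled by unstable derivatives of $f$ alone, and that of $Bf$ by $\norm f$ and the remaining derivatives. Then
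\[
\int_0^\infty(BT_{-t}-AT_t)\,dt
\]
is a left inverse of $X+m$ and converges in operator norm. It is essential that the bound for $A$ has no lower order term, because $T_t$ would amplify such a term exponentially.

The construction of $A$ and $B$ is modelled on Bony's paraproduct \cite{Bony}. Dyadic decompositions adapted to hyperbolic cones appear in \cite{BT}, smoothing operators are used to construct approximate solutions in \cite{W4}, and one-sided invertibility of weighted shifts is studied in \cite{AM}. Our lower bound on $G/\Gamma$ uses the usual oscillating test functions; compare \cite{Sh}.

\section{Statement of results}

\subsection{Resonant orders}
Let $G$ be a connected real Lie group with Lie algebra $\fg$, and let $(\pi,\cH)$ be a unitary representation of $G$. Fix an inner product on $\fg$ and an orthonormal basis $\{Y_i\}$. Put $\Lambda=(I-\sum Y_i^2)^{1/2}$. For $s\geq0$, the Sobolev space $\cH^s$ is the domain of $\Lambda^s$, with norm $\norm f_s=\norm{\Lambda^sf}$. Its dual is $\cH^{-s}$, and $\cH^\infty=\bigcap_s\cH^s$.

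Fix $0\neq X\in\fg$ and $m\in\CC$, and set
\[
P=X+m,\qquad a_t=\exp(tX),\qquad T_t=e^{mt}\pi(a_t).
\]
A \emph{solution} of \eqref{eq:main} is a vector $f$ in the domain of the skew-adjoint operator $X$ with $Pf=g$. If $\re m\neq0$, then by the spectral theorem every $g\in\cH$ has exactly one solution, and $\norm f\leq\abs{\re m}^{-1}\norm g$. The space of $(X-m)$-invariant distributions of order $s$ is
\[
\cH^{-s}_{X-m}=\{\cD\in\cH^{-s}:\ \cD(Pf)=0\text{ for all }f\in\cH^\infty\}.
\]

Write $\fg=\bigoplus_\chi\fg^\chi$, where $\fg^\chi$ collects the generalized eigenspaces of $\ad X$ for the eigenvalues of real part $\chi$. Then $[\fg^\chi,\fg^{\chi'}]\subset\fg^{\chi+\chi'}$. Put $\fg^\pm=\bigoplus_{\pm\chi>0}\fg^\chi$ and $\fg^{\geq\chi}=\bigoplus_{\chi'\geq\chi}\fg^{\chi'}$. Let $\Sigma$ be the set of real parts of the eigenvalues of $\ad X$ on $\fg/\RR X$.

\begin{definition}
An order $s>0$ is \emph{resonant} if $\re m\in s\Sigma$. A \emph{non-resonant interval} is a connected component of the set of non-resonant orders $s>0$.
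\end{definition}

If $\re m\neq0$, there are finitely many resonant orders. If $\re m=0$, every order is resonant, except in the Anosov case $\fg^0=\RR X$, where none is. In the latter case we need a low frequency condition. Let $\cY^\pm$ be bases of $\fg^\pm$, and let $\cY=\cY^+\cup\cY^-\cup\{P\}$, regarded as a set of skew-adjoint operators.
\begin{itemize}
\item[(G)] There is no sequence of unit vectors $f_n$ such that $e^{tY}f_n-f_n\to0$, locally uniformly in $t$, for all $Y\in\cY$.
\end{itemize}

\subsection{Statement of the results}
We begin with the geodesic flow.

\begin{theorem}\label{th:sl2}
Let $\pi$ be any unitary representation of $SL(2,\RR)$, let $X=\mathrm{diag}(1,-1)$ and $m\in\CC\setminus\{0\}$, and put $\sigma=\abs{\re m}/2$. The following hold, with constants independent of $\pi$.
\begin{enumerate}
\item If $0\leq s<\sigma$, every $g\in\cH^s$ has a solution with $\norm f_s\leq C_{m,s}\norm g_s$.

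\item There are operators $R$ and $E$, bounded on $\cH^s$ for every $s>\sigma$, such that $g=(X+m)Rg+Eg$. For $g\in\cH^s$, $s>\sigma$, the following are equivalent: $Eg=0$; $g$ is annihilated by $\cH^{-s}_{X-m}$; there is a solution $f\in\cH^\sigma$. In that case $f=Rg$, and so
\[
\norm f_s\leq C_{m,s}\norm g_s.
\]

\item If $\sigma>0$, then $\norm f_\sigma\leq C_m\norm{\log(1+\Lambda)(X+m)f}_\sigma$ for all $f\in\cH^\infty$.

\item Suppose $\pi$ is non-trivial. Then no estimate $\norm f_{s+\epsilon}\leq C\norm{(X+m)f}_s$ with $s\geq0$ and $\epsilon>0$ holds on $\cH^\infty$. If $\sigma>0$, then some $g\in\cH^\infty$ has no solution in $\cH^\sigma$, and the logarithm in (3) cannot be replaced by a locally bounded Borel function $\omega(\lambda)=o(\log\lambda)$.

\item Suppose $\pi$ is irreducible and non-trivial. Then $E$ has rank two for the principal and complementary series, and rank one for the discrete and mock discrete series. A non-zero $(X-m)$-invariant distribution lies in $\cH^{-s}$ if and only if $s>\sigma$.
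\end{enumerate}
If $\pi$ has a spectral gap, that is, no almost invariant vectors, then (2) also holds for $m=0$, with constants depending on the gap.
\end{theorem}

Parts (1)--(3) are special cases of our main theorem.

\begin{theorem}\label{th:gen}
Let $G$, $\pi$, $X$ and $m$ be arbitrary, let $J$ be a non-resonant interval, and put $\sigma=\inf J$. If $\re m=0$, assume {\rm(G)}. There are linear operators $R$ and $E$ on $\bigcup_{s\in J}\cH^s$ with the following properties.
\begin{enumerate}
\item $E^2=E$, and for all $s\in J$ and $g\in\cH^s$,
\[
g=(X+m)Rg+Eg,\qquad \norm{Rg}_s+\norm{Eg}_s\leq C_s\norm g_s.
\]
\item For $s\in J$ and $g\in\cH^s$ the following are equivalent:
\begin{enumerate}
\item $Eg=0$;
\item $\cD(g)=0$ for all $\cD\in\cH^{-s}_{X-m}$;
\item equation \eqref{eq:main} has a solution $f\in\cH^\sigma$.
\end{enumerate}
In that case $f=Rg\in\cH^s$.
\item Let $\re m>0$, and let $\chi\in\Sigma$ satisfy $0<\re m/\chi\leq\sigma$. If $\exp\fg^{\geq\chi}$ fixes no non-zero vector, then $\cH^\sigma$ may be replaced by $\cH^{\re m/\chi}$ in {\rm(c)}.
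\item If $\sigma>0$ and $\ad X$ is diagonalizable over $\CC$, then
\[
\norm f_\sigma\leq C\norm{\log(1+\Lambda)(X+m)f}_\sigma,\qquad f\in\cH^\infty.
\]
\end{enumerate}
If $\re m\neq0$, the constants depend neither on $\pi$ nor on $\operatorname{Im}m$.
\end{theorem}

In particular, for $\re m\neq0$ any positive loss suffices at a resonant order. The next theorem shows that some loss is needed there, and completes the case $\re m=0$.

\begin{theorem}\label{th:res}
\begin{enumerate}
\item Suppose $\fg\neq\fg^0$. Let $\cH=L^2(G/\Gamma)$, where $\Gamma$ is discrete and $G/\Gamma$ carries an invariant measure. If $s$ is resonant, no estimate $\norm f_s\leq C\norm{Pf}_s$ holds on $\cH^\infty$. If $\Gamma$ is a lattice, the same is true in $L_0^2(G/\Gamma)$.
\item Suppose $\re m=0$, and that for some $c>0$ and some integer $N\geq1$,
\begin{align}\label{eq:mix}
\abs{\langle\pi(a_t)f,g\rangle}\leq Ce^{-c\abs t}\norm f_N\norm g_N.
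\end{align}
Then there are operators $R$ and $E$, bounded from $\cH^{s+\epsilon}$ to $\cH^s$ for all $s\geq0$ and $\epsilon>0$, with $g=PRg+Eg$. Moreover $Eg=0$ if $g\in\cH^\epsilon$ is annihilated by $\cH^{-\epsilon}_{X-m}$.
\item If $\re m=0$, $\fg^0=\RR X$ and {\rm(G)} fails, then no estimate $\norm f\leq C\norm{Pf}_s$ holds on $\cH^\infty$, for any $s$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (1) and interpolation, the intervals $J$ in Theorem \ref{th:gen} cannot be enlarged or merged. By (1) and the closed graph theorem, if $\re m\neq0$ and $s$ is resonant, a vector $g\in\cH^s$ annihilated by $\cH^{-s}_{X-m}$ need not have a solution in $\cH^s$. So resonant orders should be excluded from the assertion $f\in\cH^s$ made for even $s$ in \cite[Theorem 2.1]{W2}. In (2) we do not determine the loss on a finer scale than powers.
\end{remark}

The last theorem concerns maps. The interpolation spaces $\cH^{s,q}$ are defined in Section \ref{sec:sob}. They are the Sobolev spaces if $\pi$ is unitary and $q=2$. They are the H\"older--Zygmund spaces if $\cH=C(G/\Gamma)$, with $\Gamma$ cocompact, and $q=\infty$.

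\begin{theorem}\label{th:map}
Let $\pi$ be a strongly continuous representation of $G$ by isometries of a Banach space $\cH$. Let $a\in G$ and $\lambda\in\CC$ with $\abs\lambda\neq0,1$. Let $J$ be a component of the set of $s>0$ for which $\abs\lambda^{1/s}$ is not the modulus of an eigenvalue of $\Ad(a)$. Then $\lambda\pi(a)-I$ has a left inverse which is bounded on $\cH^{s,q}$ for all $s\in J$ and $1\leq q\leq\infty$.
\end{theorem}

\section{Preliminaries on representation theory}

\subsection{Sobolev spaces}\label{sec:sob}
Through Section \ref{sec:para}, $\pi$ may be any strongly continuous representation by isometries of a Banach space $\cH$. For a subspace $\fe\subset\fg$ and an integer $k\geq0$ put
\[
[f]_{\fe,k}=\sup\{\norm{y_1\cdots y_kf}:y_i\in\fe,\ \abs{y_i}\leq1\},\qquad \norm f_{\fe,k}=\max_{0\le i\leq k}[f]_{\fe,i},
\]
with $[f]_{\fe,0}=\norm f$. Let $\cH^k$ be the space of $C^k$ vectors, with norm $\norm f_k=\norm f_{\fg,k}$. For unitary $\pi$ this is the space defined before, with an equivalent norm \cite{N,R}. The constants of equivalence do not depend on $\pi$, as one sees by taking direct sums. Since $\cH^\infty$ is dense in $\cH^k$, we verify operator estimates on smooth vectors only. The identity $y\,\pi(x)=\pi(x)\Ad(x^{-1})y$ gives
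\begin{align}\label{eq:Ad}
[\pi(x)f]_{\fe,k}\leq C_k\norm{\Ad(x^{-1})|_{\fe}}^k\norm f_k,\qquad x\in G.
\end{align}

Given $s>0$, fix an integer $N>s$ and put
\begin{gather*}
K(r,f)=\inf\{\norm{f_0}+r^N\norm{f_1}_N:f=f_0+f_1\},\\
\abs f_{s,q}=\big\|\big(2^{ns}K(2^{-n},f)\big)_{n\in\ZZ}\big\|_{\ell^q}.
\end{gather*}
The space $\cH^{s,q}$ on which this norm is finite is the real interpolation space $(\cH,\cH^N)_{s/N,q}$; see \cite{BeL}.

If $\pi$ is unitary, the spectral theorem gives
\begin{align}\label{eq:K}
K(r,f)\asymp\norm{\min\{1,(r\Lambda)^N\}f}.
\end{align}
Hence $\cH^{s,2}=\cH^s$, with equivalent norms. By interpolation, $\pi$ is strongly continuous on $\cH^s$, and for $x\in G$ and $y\in\fg$,
\begin{align}\label{eq:int}
\norm{\pi(x)f}_s\leq C_s\max\{1,\norm{\Ad(x^{-1})}\}^s\norm f_s,\qquad \norm{\abs{d\pi(y)}^sf}\leq C_{s,y}\norm f_s.
\end{align}

\subsection{Sobolev norms of dyadic sums}
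The following is a form of the equivalence theorem of real interpolation.

\begin{lemma}\label{le:sum}
Let $0<s<N$ and $1\leq q\leq\infty$.
\begin{enumerate}
\item If $\norm{w_j}+2^{-jN}\norm{w_j}_N\leq2^{-js}b_j$ for all $j\geq0$, then
\[
\sum_j\norm{w_j}+\Big|\sum_jw_j\Big|_{s,q}\leq C\norm b_{\ell^q}.
\]
\item Let $\theta>0$, and suppose $\norm{W_jf}_l\leq C_02^{j(l-k)}\theta^k\norm f_k$ for all $j\geq0$ and $k,l\in\{0,N\}$. Then
\begin{gather}
\norm{W_jf}+2^{-jN}\norm{W_jf}_N\leq2C_0K(2^{-j}\theta,f),\label{eq:WK}\\
\sum_j\norm{W_jf}+\Big|\sum_jW_jf\Big|_{s,q}\leq CC_0\theta^s\abs f_{s,q}.\notag
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound for $\sum\norm{w_j}$ holds because $s>0$. Also
\[
2^{ns}K(2^{-n},w_j)\leq2^{(n-j)s}\min\{1,2^{(j-n)N}\}\,b_j.
\]
The factor in front of $b_j$ is a summable function of $n-j$, so Young's inequality applies.

(2) Applying the hypothesis to each decomposition $f=f_0+f_1$ gives \eqref{eq:WK}. Since $K$ is monotone in $r$, the sequence $2^{js}K(2^{-j}\theta,f)$ has $\ell^q$ norm at most $(2\theta)^s\abs f_{s,q}$. Now use (1).
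\end{proof}

\section{The basic solutions of the twisted equation}

\subsection{Smoothing along complementary directions}
Let $\fg=\fv\oplus\fu$, where $\fu$ is a subalgebra and $\ad u$ is nilpotent on $\fg$ for every $u\in\fu$. The subspace $\fv$ need not be a subalgebra. Put $\Phi(y)=(1-e^{-\ad y})/\ad y$. On smooth vectors,
\begin{align}\label{eq:dexp}
\tfrac{d}{dt}\big|_{t=0}\pi(e^{y+ty'})=\pi(e^y)\,\big(\Phi(y)y'\big)=\big(\Phi(-y)y'\big)\,\pi(e^y).
\end{align}
For $u\in\fu$ the maps $e^{\ad u}$ and $\Phi(\pm u)$ are polynomial in $u$, unipotent, and preserve $\fu$. Their inverses are therefore polynomial too. This has two consequences.
\begin{itemize}
\item[(N1)] The norm of $\pi(e^u)$ on $\cH^k$ grows at most polynomially in $u$.
\item[(N2)] For $u'\in\fu$, both $u'\pi(e^u)$ and $\pi(e^u)u'$ are derivatives of $u\mapsto\pi(e^u)$ along polynomial vector fields on $\fu$.
\end{itemize}
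Fix a closed ball $\Omega\subset\fv$ about $0$ such that $\fg=\Phi(v)\fv\oplus\fu$ for all $v$ in a neighbourhood of $\Omega$.

\begin{definition}
Let $\fe$ be $\fu$ or $\fv$. A sequence $(\kappa_j)_{j\geq0}$ of functions on $\fe$ is \emph{admissible} if the functions $2^{-j\dim\fe}\kappa_j(2^{-j}\,\cdot\,)$ form a bounded subset of the Schwartz space and, when $\fe=\fv$, every $\kappa_j$ is supported in $\Omega$. An admissible sequence is \emph{null} if for every polynomial $p$,
\[
\int p\kappa_j=0\quad\text{when }\fe=\fu,\qquad \int p\kappa_j=O(2^{-jn})\text{ for all }n\quad\text{when }\fe=\fv.
\]
We write $\pi(\kappa_j)=\int_\fe\kappa_j(y)\pi(e^y)\,dy$.
\end{definition}

Let $\kappa$ be admissible and let $\partial$ be a partial derivative. Let $c$ be a polynomial if $\fe=\fu$, and a smooth function near $\Omega$ if $\fe=\fv$. Then:
\begin{itemize}
\item[(K1)] $\int\abs y^k\abs{\kappa_j(y)}\,dy\leq C_k2^{-jk}$. In particular $\sup_j\norm{\pi(\kappa_j)}<\infty$.
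\item[(K2)] $c\kappa_j$ and $2^{-j}\partial(c\kappa_j)$ are admissible, and they are null if $\kappa$ is null.
\item[(K3)] If $\fe=\fu$ and $c(0)=0$, then $\partial(c\kappa_j)$ is admissible.
\end{itemize}
Property (K1) and the admissibility statements follow by rescaling. For (K3), note that the polynomials $2^jc(2^{-j}\,\cdot\,)$ have bounded coefficients. The moment conditions in (K2) follow by integration by parts. On $\fv$ one also expands $c$ by Taylor's formula and bounds the remainder by (K1).

\begin{lemma}\label{le:ker}
Let $\vartheta$ be admissible on $\fv$ and $\kappa$ admissible on $\fu$, and let $k\geq0$. The following hold with constants independent of $j$ and $\pi$.
\begin{enumerate}
\item For $y\in\fg$, the operator $2^{-j}y\,\pi(\vartheta_j)\pi(\kappa_j)$ is a finite sum of operators $\pi(\vartheta'_j)\pi(\kappa'_j)$ with $\vartheta'$, $\kappa'$ admissible. All $\vartheta'$ are null if $\vartheta$ is null, and all $\kappa'$ are null if $\kappa$ is null.
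\item If $\kappa$ is null, then $\norm{\pi(\kappa_j)f}\leq C2^{-jk}[f]_{\fu,k}$. If $\vartheta$ is null, then $\norm{\pi(\vartheta_j)f}\leq C2^{-jk}\norm f_{\fv,k}$.
\item $\norm{\pi(\kappa_j)f}_{\fv,k}\leq C\norm f_{\fv,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{v_a\}$ and $\{u_b\}$ be bases of $\fv$ and $\fu$. The integrations by parts on $\fu$ below are justified by (N1).

(1) By the choice of $\Omega$ there are smooth functions $c_a$, $d_b$ near $\Omega$ with
\[
e^{-\ad v}y=\sum_ac_a(v)\Phi(v)v_a+\sum_bd_b(v)u_b.
\]
By \eqref{eq:dexp}, $y\,\pi(e^v)=\sum_ac_a(v)\partial_a\pi(e^v)+\sum_bd_b(v)\pi(e^v)u_b$. Hence
\[
2^{-j}y\,\pi(\vartheta_j)\pi(\kappa_j)=-\sum_a\pi\big(2^{-j}\partial_a(c_a\vartheta_j)\big)\pi(\kappa_j)+\sum_b\pi(d_b\vartheta_j)\,2^{-j}u_b\pi(\kappa_j).
\]
By (N2), $2^{-j}u_b\pi(\kappa_j)=-\sum_i\pi(2^{-j}\partial_i(p_{bi}\kappa_j))$ for some polynomials $p_{bi}$. Now apply (K2).

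(2) For $y\in\fe$, Taylor's formula gives
\[
\Big\|\pi(e^y)f-\sum_{i<k}\frac{y^if}{i!}\Big\|\leq\abs y^k[f]_{\fe,k}.
\]
The sum is a polynomial in $y$ with coefficients bounded by $C\norm f_{\fe,k}$. Its integral against a null sequence is zero on $\fu$, and is $O(2^{-jk})\norm f_{\fv,k}$ on $\fv$. The remainder is estimated by (K1).

(3) For $v\in\fv$ write $e^{-\ad u}v=\sum_aq_a(u)v_a+\sum_br_b(u)u_b$. The coefficients are polynomials, and $r_b(0)=0$. Thus
\[
v\,\pi(\kappa_j)=\sum_a\pi(q_a\kappa_j)v_a+\sum_b\int r_b(u)\kappa_j(u)\pi(e^u)u_b\,du.
\]
By (N2), integration by parts and (K3), the last sum equals $\pi(\kappa'_j)$ for an admissible $\kappa'$. By induction, if $W$ is a word of length $k$ in the $v_a$, then $W\pi(\kappa_j)$ is a finite sum of terms $\pi(\kappa_j'')W'$, with $\kappa''$ admissible and $W'$ a word of length at most $k$ in the $v_a$.
\end{proof}

\subsection{A decomposition of the identity}\label{sec:para}
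Choose Schwartz functions $\varphi$ on $\fu$ and $\psi$ on $\fv$ whose Fourier transforms equal $1$ near $0$. They have integral $1$, and all their higher moments vanish. Put $\varphi_j=2^{j\dim\fu}\varphi(2^j\,\cdot\,)$ and define $\psi_j$ likewise. Let $\rho$ be smooth, supported in $\Omega$, and equal to $1$ near $0$. For $j\geq0$ set
\[
S_j=\pi(\varphi_j),\qquad Q_j=\pi(\rho\psi_j),
\]
and put $S_{-1}=S_0$ and $Q_{-1}=0$. If $\fu=0$, we take $S_j=I$. For $j\geq0$ define
\[
A_j=Q_j(S_j-S_{j-1}),\qquad B_j=(Q_j-Q_{j-1})S_{j-1}.
\]
Both differences are given by null sequences.

\begin{proposition}\label{po:AB}
We have $f=\sum_j(A_j+B_j)f$ for all $f\in\cH$. For all integers $k,l\geq0$,
\begin{align}\label{eq:AB}
\norm{A_jf}_l\leq C_{k,l}2^{j(l-k)}[f]_{\fu,k},\qquad \norm{B_jf}_l\leq C_{k,l}2^{j(l-k)}\norm f_{\fv,k}.
\end{align}
For every $s>0$, the operators $A=\sum A_j$ and $B=\sum B_j$ satisfy $A+B=I$ on $\cH^{s,q}$, and for all $x\in G$,
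\begin{equation}\label{eq:ABx}
\begin{aligned}
\abs{A\pi(x)f}_{s,q}&\leq C_s\norm{\Ad(x^{-1})|_\fu}^s\abs f_{s,q},\\
\abs{B\pi(x)f}_{s,q}&\leq C_s\max\{1,\norm{\Ad(x^{-1})|_\fv}\}^s\abs f_{s,q}.
\end{aligned}
\end{equation}
The constants do not depend on $\pi$.
\end{proposition}

\begin{proof}
The sum $\sum_{j\leq n}(A_j+B_j)$ equals $Q_nS_n$, which tends strongly to $I$.

Let $W$ be a word of length $i\leq l$ in a basis of $\fg$. By Lemma \ref{le:ker}(1), $2^{-ji}WA_j$ is a finite sum of terms $\pi(\vartheta_j)\pi(\kappa_j)$ with $\kappa$ null. Part (2) of that lemma gives the first estimate in \eqref{eq:AB}. Likewise $2^{-ji}WB_j$ is a finite sum of such terms with $\vartheta$ null, and parts (2) and (3) give
\[
\norm{\pi(\vartheta_j)\pi(\kappa_j)f}\leq C2^{-jk}\norm{\pi(\kappa_j)f}_{\fv,k}\leq C2^{-jk}\norm f_{\fv,k}.
\]
Finally, \eqref{eq:ABx} follows from \eqref{eq:AB}, \eqref{eq:Ad} and Lemma \ref{le:sum}(2).
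\end{proof}

\subsection{Explicit construction of basic solutions}\label{sec:basic}
From now on $\pi$ is unitary, except in the proof of Theorem \ref{th:map}. Replacing $(X,m)$ by $(-X,-m)$ does not change the resonant orders, so we assume $\re m\geq0$.

\begin{proposition}\label{po:dich}
Under the hypotheses of Theorem \ref{th:gen} there are bounded operators $A_j^+$, $A_j^-$, $A_j^0$ on $\cH$ such that
\begin{align}\label{eq:res}
f=\sum_{j\geq0}\big(A_j^+f+A_j^-f+A_j^0Pf\big)
\end{align}
for all $f$ in the domain of $X$, with the following property. For each $s\in J$ there are $\alpha,\beta\in\RR$ with $\beta s<\re m<\alpha s$ such that, for all $t\geq0$ and all integers $k,l\geq0$,
\begin{equation}\label{eq:dich}
\begin{aligned}
\norm{A_j^+\pi(a_t)g}_l&\leq C_{k,l}2^{j(l-k)}e^{-\alpha kt}\norm g_k,\\
\norm{A_j^-\pi(a_{-t})g}_l&\leq C_{k,l}2^{j(l-k)}e^{\beta kt}\norm g_k,\\
\norm{A_j^0g}_l&\leq C_{k,l}2^{j(l-k)}\norm g_k.
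\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{The case $\re m>0$.} Put
\begin{align}\label{eq:uv}
\fu=\bigoplus_{\chi>\re m/s}\fg^\chi,\qquad \fv=\bigoplus_{\chi<\re m/s}\fg^\chi.
\end{align}
These spaces are complementary and do not depend on $s\in J$. The space $\fu$ is a subalgebra of $\ad$-nilpotent elements. For $0<\beta<\re m/s<\alpha$, with $\alpha$ and $\beta$ close to $\re m/s$, we have
\[
\norm{\Ad(a_{-t})|_\fu}\leq Ce^{-\alpha t},\qquad\norm{\Ad(a_t)|_\fv}\leq Ce^{\beta t},\qquad t\geq0.
\]
Take $A_j^+=A_j$, $A_j^-=B_j$ and $A_j^0=0$, and use \eqref{eq:AB} and \eqref{eq:Ad}.

\smallskip
\emph{The case $\re m=0$.} Here $\fg^0=\RR X$ and $J=(0,\infty)$. Take $\fu=\fg^+$ and $\fv=\RR X\oplus\fg^-$. Choose $\gamma>0$ with $\norm{\Ad(a_{\mp t})|_{\fg^\pm}}\leq Ce^{-\gamma t}$ for $t\geq0$. We prove \eqref{eq:dich} with $\alpha=\gamma$ and $\beta=-\gamma$ by splitting $B_j$ further.

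Fix $\eta\in C_c^\infty(\RR)$ with integral $1$, and put
\[
M=\int\eta(t)T_t\,dt,\qquad M'=-\int\eta(t)\int_0^tT_\tau\,d\tau\,dt.
\]
Then $I-M=M'P$, and $M'$ is bounded on each $\cH^k$. Let $S=\int_{\fg^-}\varphi^-(y)\pi(e^y)\,dy$, where $\varphi^-$ is a Schwartz function with integral $1$ and vanishing higher moments. We claim that
\begin{equation}\label{eq:MS}
\begin{gathered}
\norm{Mw}_{\fv,k}\leq C\norm w_{\fg^-,k},\qquad\norm{Sw}_{\fg^-,k}\leq C\norm w,\\
\norm{(I-S)w}_{\fg^-,k}\leq C[w]_{\fg^-,k}.
\end{gathered}
\end{equation}
A word of length at most $k$ in $\fv$ is a combination of terms $WX^b$, with $W$ a word of length at most $k$ in $\fg^-$. We have $X^bM=\int\eta_b(t)T_t\,dt$ with $\eta_b\in C_c^\infty(\RR)$, and $\Ad(a_t)$ preserves $\fg^-$. This gives the first estimate. The second follows from (N2), applied to $\fg^-$, and integration by parts.

For the third, let $W$ be a word of length $i\leq k$ in $\fg^-$. Then $W\pi(e^y)$ equals $\pi(e^y)$ times a combination of words of length exactly $i$ in $\fg^-$, with coefficients polynomial in $y$. This settles the case $i=k$. If $n=k-i\geq1$, apply the same remark to Taylor's formula
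\[
(I-S)w=-\int\varphi^-(y)\int_0^1\frac{(1-\tau)^{n-1}}{(n-1)!}\,\pi(e^{\tau y})\,y^nw\,d\tau\,dy.
\]
This proves \eqref{eq:MS}.

For $Y\in\cY$ let $F_Y$ be the spectral projection of $\abs Y$ on $(\delta,\infty)$, and let $L=\sum_{Y\in\cY}F_Y$. We have $L\geq\delta^2$ for some $\delta>0$. Otherwise, taking $\delta=1/n$, we find unit vectors $f_n$ with $\norm{F_Yf_n}\leq1/n$ for all $Y\in\cY$. Then $\norm{e^{tY}f_n-f_n}\leq(\abs t+2)/n$, contrary to (G).

Put $L_j=B_jMSL^{-1}$. By \eqref{eq:AB} and \eqref{eq:MS}, for all $k$ and $l$,
\begin{align}\label{eq:Lj}
\norm{L_jw}_l\leq C2^{j(l-k)}\norm w,\qquad\norm{B_jM(I-S)w}_l\leq C2^{j(l-k)}[w]_{\fg^-,k}.
\end{align}
Define
\begin{gather*}
A_j^+=A_j+L_j\sum_{Y\in\cY^+}F_Y,\qquad A_j^-=B_jM(I-S)+L_j\sum_{Y\in\cY^-}F_Y,\\
A_j^0=B_jM'+L_jF_PP^{-1}.
\end{gather*}
Here $F_PP^{-1}$ is defined by the spectral theorem and has norm at most $\delta^{-1}$. Then $A_j^++A_j^-+A_j^0P=A_j+B_j$, which gives \eqref{eq:res}. For $Y\in\cY^\pm$ we have $\norm{F_Yw}\leq\delta^{-k}\norm{Y^kw}\leq C[w]_{\fg^\pm,k}$. So \eqref{eq:dich} follows from \eqref{eq:AB}, \eqref{eq:Lj} and \eqref{eq:Ad}.
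\end{proof}

For $g\in\cH^s$, $s\in J$, define the \emph{basic solutions} and their sum by
\begin{align}\label{eq:Rj}
R_jg=A_j^0g+\int_0^\infty\big(A_j^-T_{-t}-A_j^+T_t\big)g\,dt,\qquad \tilde Rg=\sum_{j\geq0}R_jg.
\end{align}
By \eqref{eq:dich} and Lemma \ref{le:sum}(2),
\[
\sum_j\norm{A_j^\pm T_{\pm t}g}+\Big\|\sum_jA_j^\pm T_{\pm t}g\Big\|_s\leq Ce^{-ct}\norm g_s,
\]
where $c=\min\{\alpha s-\re m,\ \re m-\beta s\}>0$. The same lemma bounds $\sum A_j^0$ on $\cH^s$. Hence \eqref{eq:Rj} converges absolutely in $\cH$, the sum and the integral may be interchanged, and
\begin{align}\label{eq:Rbound}
\norm{\tilde Rg}_s\leq C_s\norm g_s,\qquad s\in J.
\end{align}

\section{Invariant distributions and Sobolev norms of the solution}

\subsection{Regularity of the solution}
We keep the hypotheses and notation of Section \ref{sec:basic}.

\begin{proposition}\label{po:reg}
Let $s\in J$ and $g\in\cH^s$, and let $f$ be a solution of \eqref{eq:main}. Suppose that $f\in\cH^\sigma$, or that $f\in\cH^{\re m/\chi}$ with $\chi$ as in Theorem \ref{th:gen}(3). Then $f=\tilde Rg$.
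\end{proposition}

\begin{proof}
Since $\frac d{dt}T_tf=T_tg$, we have
\[
R_jg=A_j^+f+A_j^-f+A_j^0Pf-\lim_{t\to\infty}\big(A_j^+T_tf+A_j^-T_{-t}f\big).
\]
By \eqref{eq:res} it suffices to show that $A_j^\pm T_{\pm t}f\to0$ for each fixed $j$.

If $\re m=0$, then by \eqref{eq:dich} the operators $A_j^\pm T_{\pm t}$ are uniformly bounded on $\cH$ and tend to zero on the dense subspace $\cH^1$. This settles that case.

Let $\re m>0$. Then $T_{-t}f\to0$. If $\fu=0$, then $A_j^+=0$ and we are done. Otherwise, in both cases of the statement there is an exponent $\chi$ occurring in $\fu$ such that $f\in\cH^r$, $r=\re m/\chi$, and every vector fixed by $\exp\fg^{\geq\chi}$ is fixed by $\exp\fu$. In the first case $\chi$ is the least exponent of $\fu$, so that $r=\sigma$.

Put $\Delta=S_j-S_{j-1}$. By Lemma \ref{le:ker}(2), \eqref{eq:Ad} and interpolation, $\norm{\Delta T_tg}\leq Ce^{(\re m-\alpha s)t}\norm g_s$ for $t\geq0$. This is integrable, so $w=\lim_{t\to\infty}\Delta T_tf$ exists. Since $A_j^+=Q_j\Delta$, it remains to prove that $w=0$.

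Let $\chi_1>\dots>\chi_p=\chi$ be the exponents that are at least $\chi$. Put $\fn_0=0$ and $\fn_i=\fg^{\geq\chi_i}$. These are ideals of $\RR X\oplus\fu$. Hence the space $\mathcal F_i$ of vectors fixed by $\exp\fn_i$ is invariant under $a_t$ and $\exp\fu$. So is each summand of
\[
\cH=\mathcal F_p\oplus\bigoplus_{i=1}^p(\mathcal F_{i-1}\ominus\mathcal F_i).
\]
On $\mathcal F_p$ the group $\exp\fu$ acts trivially, so $\Delta=0$ there.

Let $f_i$ and $w_i$ be the components of $f$ and $w$ in $\mathcal F_{i-1}\ominus\mathcal F_i$. We have $[\fu,\fg^{\chi_i}]\subset\fn_{i-1}$. Therefore, on this summand, $y\mapsto\pi(e^y)$ is a unitary representation of the vector group $\fg^{\chi_i}$. It commutes with $\Delta$ and has no non-zero fixed vector. Let $\Pi$ be its projection-valued measure on $(\fg^{\chi_i})^*\setminus\{0\}$, and put $\mu(\cdot)=\norm{\Pi(\cdot)f_i}^2$. By \eqref{eq:int}, $\int\abs\xi^{2r}d\mu<\infty$.

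For $c>0$ let
\[
O_c=\{\xi:\abs{\xi\circ e^{t\ad X}}\geq ce^{\chi_it}\text{ for all }t\geq0\}.
\]
Every $\xi\neq0$ lies in some $O_c$. Indeed, by the Jordan decomposition, $e^{-\chi_it}\abs{\xi\circ e^{t\ad X}}$ is comparable to the norm of a nowhere vanishing polynomial curve, and such a norm is bounded below. For Borel sets $O$ we have $\Pi(O)\pi(a_t)=\pi(a_t)\Pi(O\circ e^{t\ad X})$. Since $r\chi_i\geq\re m$, it follows that
\[
\norm{\Pi(O_c)T_tf_i}^2\leq e^{2t\re m}\mu\{\abs\xi\geq ce^{\chi_it}\}\leq c^{-2r}\int_{\abs\xi\geq ce^{\chi_it}}\abs\xi^{2r}d\mu\longrightarrow0.
\]
Thus $\Pi(O_c)w_i=\lim\Delta\,\Pi(O_c)T_tf_i=0$ for every $c>0$. Hence $w_i=0$.
\end{proof}

\subsection{The splitting}
The operator $I-P\tilde R$ could a priori lose one derivative. Averaging over the flow removes this loss. Fix $\eta\in C_c^\infty(\RR)$ with integral $1$.

\begin{lemma}\label{le:avg}
Let $s,s'\geq0$, and let $\tilde R:\cH^{s'}\to\cH^s$ be any bounded operator with $\tilde RP=I$ on $\cH^\infty$. Then
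\begin{align}\label{eq:RE}
R=\int\eta(t)T_t\tilde RT_{-t}\,dt,\qquad E=\int\eta'(t)T_t\tilde RT_{-t}\,dt
\end{align}
are bounded from $\cH^{s'}$ to $\cH^s$, with norms at most $C_{s,s'}\norm{\tilde R}$. Moreover $g=PRg+Eg$ for $g\in\cH^{s'}$, and $EP=0$ on $\cH^\infty$. If $g\in\cH^{s'}$ is annihilated by $\cH^{-s'}_{X-m}$, then $Eg=0$.
\end{lemma}

\begin{proof}
We have $T_t\tilde RT_{-t}=\pi(a_t)\tilde R\pi(a_{-t})$, so the bounds follow from \eqref{eq:int}. Clearly $RP=I$ on $\cH^\infty$. For $g\in\cH^\infty$, differentiate
\[
T_\tau Rg=\int\eta(t-\tau)T_t\tilde RT_{-t}\,T_\tau g\,dt
\]
at $\tau=0$. This shows that $Rg$ is in the domain of $X$ and that $PRg=-Eg+RPg=g-Eg$. The identity extends to $\cH^{s'}$ because $P$ is closed. For smooth $f$ we get $EPf=Pf-PRPf=0$. Hence $\ell\circ E\in\cH^{-s'}_{X-m}$ for every $\ell\in\cH^{-s}$, which gives the last assertion.
\end{proof}

\subsection{Sobolev estimates at the endpoint}

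\begin{lemma}\label{le:log}
If $\sigma=\inf J>0$ and $\ad X$ is diagonalizable over $\CC$, then the operator $\tilde R$ of \eqref{eq:Rj} satisfies $\norm{\tilde Rg}_\sigma\leq C\norm{\log(1+\Lambda)g}_\sigma$ for $g\in\cH^\infty$.
\end{lemma}

\begin{proof}
Here $\re m=\sigma\chi>0$, where $\chi$ is the least exponent of $\fu$. In \eqref{eq:dich} we have $\beta\sigma<\re m$, so the part of $\tilde R$ involving the $A_j^-$ is bounded on $\cH^\sigma$.

Since $\ad X$ is diagonalizable, \eqref{eq:dich} holds with $\alpha=\chi$. Fix $N>\sigma$, and put $w_j=\int_0^\infty A_j^+T_tg\,dt$ and $c_n=2^{n\sigma}K(2^{-n},g)$. By \eqref{eq:WK},
\[
\norm{w_j}+2^{-jN}\norm{w_j}_N\leq C\int_0^\infty e^{\sigma\chi t}K(2^{-j}e^{-\chi t},g)\,dt\leq C2^{-j\sigma}\sum_{n\geq j}c_n.
\]
Lemma \ref{le:sum}(1) and the dual form of Hardy's inequality give
\[
\Big\|\sum_jw_j\Big\|_\sigma^2\leq C\sum_{j\geq0}\Big(\sum_{n\geq j}c_n\Big)^2\leq C\sum_{n\geq0}(n+1)^2c_n^2.
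\]
We conclude by \eqref{eq:K}, because for $\lambda\geq1$,
\[
\sum_{n\geq0}(n+1)^24^{n\sigma}\min\{1,(2^{-n}\lambda)^{2N}\}\leq C\lambda^{2\sigma}\log^2(1+\lambda).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th:sl2}, \ref{th:gen}, \ref{th:res} and \ref{th:map}}

\begin{proof}[Proof of Theorem \ref{th:gen}]
By \eqref{eq:Rbound} and Proposition \ref{po:reg}, Lemma \ref{le:avg} applies with $s'=s$ for every $s\in J$. Define $R$ and $E$ by \eqref{eq:RE}. We obtain the identity and the estimates in (1), and the implications (b)$\Rightarrow$(a)$\Rightarrow$(c).

Let $f$ be a solution as in (c) or in (3). Proposition \ref{po:reg}, applied to $T_{-t}f$, gives $\tilde RT_{-t}g=T_{-t}f$. Hence $Rg=f$ and $Eg=g-Pf=0$. This proves (c)$\Rightarrow$(a) and (3). In particular $EPR=0$, so $E^2=E$.

Assume (a), put $f=Rg$, and let $\cD\in\cH^{-s}_{X-m}$. Then $\cD\circ T_t=\cD$ on $\cH^\infty$, and hence on $\cH^s$. Therefore
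\[
0=\cD(T_tf-f)=\int_0^t\cD(T_\tau g)\,d\tau
\]
for all $t$, and (b) follows. Applying this to $g-Eg$, for arbitrary $g\in\cH^s$, shows that $\cD=\cD\circ E$. Thus
\begin{align}\label{eq:dual}
\cH^{-s}_{X-m}=\{\ell\circ E:\ell\in\cH^{-s}\},\qquad s\in J.
\end{align}

Part (4) is Lemma \ref{le:log} with $g=Pf$. For $\re m>0$, none of the constants involved $\pi$ or $\operatorname{Im}m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sl2}]
Let $U$, $V$ be the standard nilpotent elements, so that $[X,U]=2U$ and $[X,V]=-2V$. Then $\Sigma=\{\pm2\}$, and $\sigma$ is the only possible resonant order. Since $-X$ is conjugate to $X$, we may keep the assumption $\re m\geq0$.

\smallskip
\emph{Parts (1)--(3).} For $\re m>0$, apply Theorem \ref{th:gen} with $J=(0,\sigma)$ and with $J=(\sigma,\infty)$. For the first interval, condition (c) always holds.

Let $\re m=0$. The subgroups $\exp\RR U$ and $\exp\RR V$ generate $SL(2,\RR)$. So a sequence violating (G) is almost invariant under the whole group, and comparing $\pi(a_t)f_n$ with $T_tf_n$ gives $e^{mt}=1$ for all $t$. Thus (G) holds if $m\neq0$, and also if $m=0$ and $\pi$ has a spectral gap. For $m\neq0$, the number $\delta$ in the proof of Proposition \ref{po:dich} can be chosen independently of $\pi$, since otherwise (G) would fail in a direct sum of representations.

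\smallskip
\emph{Part (4).} As $\pi$ is non-trivial, there is a smooth $f$ with $Uf\neq0$. By \eqref{eq:int}, for $t\geq0$,
\[
C\norm{\pi(a_{-t})f}_{s+\epsilon}\geq\norm{\abs U^{s+\epsilon}\pi(a_{-t})f}=e^{2(s+\epsilon)t}\norm{\abs U^{s+\epsilon}f},
\]
while $\norm{P\pi(a_{-t})f}_s\leq Ce^{2st}$. Hence no gain of regularity is possible.

Now let $\re m=2\sigma>0$, and fix an integer $N>\sigma$. We have $\pi(a_t)\abs U\pi(a_{-t})=e^{2t}\abs U$. By the Stone--von Neumann theorem, $(\ker U)^\perp$ is isomorphic to $L^2(\RR,\mathcal K)$ for a Hilbert space $\mathcal K\neq0$, with $\abs U=e^{2x}$ and $X=\partial_x$. Write $h(x)$ for the component of $h\in\cH$ in this space. The map
\[
F(h)=\int_\RR e^{mx}h(x)\,dx\in\mathcal K
\]
is continuous and non-zero on the domain of $U^N$. Smooth vectors are dense in this domain, as one sees by mollifying along $\exp\RR U$. So we can fix $h\in\cH^\infty$ with $F(h)\neq0$.

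The solution of $Pf=h$ satisfies $e^{mx}f(x)=\int_{-\infty}^xe^{my}h(y)\,dy$, which tends to $F(h)$ as $x\to\infty$. Thus $e^{2\sigma x}f(x)$ is not square integrable, and $f\notin\cH^\sigma$.

Next fix $0\neq\zeta\in C_c^\infty((1,2))$, and for large $\tau$ put
\[
f_\tau=\int\zeta(t/\tau)T_{-t}h\,dt,\qquad\text{so that}\qquad Pf_\tau=\frac1\tau\int\zeta'(t/\tau)T_{-t}h\,dt.
\]
The function $e^{mx}f_\tau(x)$ is the convolution of $\zeta(\cdot/\tau)$ with the integrable function $e^{mx}h(x)$. Hence $\tau^{-1/2}\norm{\abs U^\sigma f_\tau}\to\norm\zeta_{L^2}\norm{F(h)}$, and
\begin{align}\label{eq:low}
\norm{f_\tau}^2_\sigma\geq c\tau.
\end{align}
Let $\Pi_n$ be the spectral projection of $\Lambda$ on $[2^n,2^{n+1})$. For $t\geq0$ we have $\norm{\Pi_n\pi(a_{-t})h}\leq C\min\{1,(2^{-n}e^{2t})^N\}$. With $y=2^ne^{-2t}$ this reads
\[
2^{n\sigma}\norm{\Pi_nT_{-t}h}\leq C\min\{y^\sigma,y^{\sigma-N}\}.
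\]
Integrating over $\tau\leq t\leq2\tau$ gives
\[
2^{n\sigma}\norm{\Pi_nPf_\tau}\leq C\tau^{-1}\min\{1,(2^{-n}e^{4\tau})^{N-\sigma}\}.
\]
If $\omega(\lambda)=o(\log\lambda)$, summing over $n$ yields $\norm{\omega(\Lambda)Pf_\tau}_\sigma^2=\tau^{-2}o(\tau^3)=o(\tau)$. With \eqref{eq:low}, this completes (4).

\smallskip
\emph{Part (5).} There is an orthonormal basis $\{e_k\}_{k\in I}$ of weight vectors for $SO(2)$, with $\norm{e_k}_s\asymp(1+\abs k)^s$ and
\[
Xe_k=c_ke_{k+2}-\overline{c_{k-2}}\,e_{k-2};
\]
see \cite[Lemma 3.4]{FF} and \cite[Sections 3 and 4]{W1}. Here $I$ is a progression of difference $2$. It is two-sided for the principal and complementary series, and one-sided otherwise. We have $c_k\neq0$ exactly when $k,k+2\in I$, and then $\abs{c_k}=\abs k/2+O(1)$.

The recursion $\cD(Pe_k)=0$, $k\in I$, therefore has a solution space of dimension $d=2$ in the two-sided case and $d=1$ in the one-sided case. For large $\abs k$, each new term is at most $1+C/\abs k$ times the larger of the two preceding ones in modulus. So all solutions grow polynomially, and $\dim\cH^{-s}_{X-m}=d$ for large $s$.

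By \eqref{eq:dual}, $E$ has rank $d$ on $\cH^s$ for large $s$. By density and continuity it has rank $d$ on $\cH^s$ for every $s>\sigma$. By \eqref{eq:dual} again, every invariant distribution lies in $\cH^{-s}$ for every $s>\sigma$.

Finally let $\cD\in\cH^{-\sigma}_{X-m}$. Suppose $\sigma>0$ and $f\in\cH^\infty$. As $t\to\infty$, $T_{-t}f$ is bounded in $\cH^\sigma$ by \eqref{eq:int} and tends to $0$ in $\cH$. So it tends to $0$ weakly in $\cH^\sigma$, and $\cD(f)=\cD(T_{-t}f)\to0$. If $\sigma=0$, then $\cD$ is given by a vector in $\ker P^*=\ker P$, and this kernel is zero by (2). In both cases $\cD=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:res}]
(1) The flow has a non-periodic point $y_0$. Indeed, suppose $x^{-1}a_tx=\gamma\in\Gamma$ with $t>0$. Since $\fg\neq\fg^0$, the spectrum of $\Ad(\gamma)$ determines $t$. So for given $\gamma$ the point $x$ lies in one coset of the centralizer of $a_t$, which is a null set, and $\Gamma$ is countable.

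Let $\re m=s\chi$ with $\chi\in\Sigma$. Taking the real part of a suitable complex eigenvector, we find $\xi_0\in\fg^*$ with $\xi_0(X)=0$ and
\[
C_0^{-1}e^{\chi t}<\abs{\xi_0\circ e^{t\ad X}}<C_0e^{\chi t},\qquad t\in\RR.
\]
Fix $\tau>0$. Take an embedded flow box with coordinates $(t,z)\in[0,\tau]\times Z$, where $Z$ is a small transversal disc through $y_0$ and $X=\partial_t$. In these coordinates the measure has the form $dt\,d\nu(z)$.

Choose a smooth real function $\phi=\phi(z)$ such that the covector field $\xi(Y)=Y\phi$, $Y\in\fg$, equals $\xi_0$ at $y_0$. Since $X(Y\phi)=[X,Y]\phi$, we have $\xi_{(t,z)}=\xi_{(0,z)}\circ e^{t\ad X}$. After shrinking $Z$, we have $C_0^{-1}e^{\chi t}\leq\abs\xi\leq C_0e^{\chi t}$ on the whole box.

For smooth $w$ supported inside the box,
\begin{align}\label{eq:wkb}
\lim_{\lambda\to\infty}\lambda^{-2s}\norm{e^{i\lambda\phi}w}_s^2=\int\abs\xi^{2s}\abs w^2.
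\end{align}
For integer $s\geq0$ this follows by differentiation. So the moments of the spectral measure of $\lambda^{-2}\Lambda^2$ at $e^{i\lambda\phi}w$ converge to those of a compactly supported measure, namely the image of $\abs w^2dt\,d\nu$ under $\abs\xi^2$. The measures therefore converge weakly, with bounded moments of every order. This gives \eqref{eq:wkb} for all $s\geq0$.

Take $f_\lambda=e^{i\lambda\phi}e^{-mt}\zeta(t/\tau)b(z)$, with non-zero $\zeta\in C_c^\infty((0,1))$ and $b\in C_c^\infty(Z)$. Then $Pf_\lambda=\tau^{-1}e^{i\lambda\phi}e^{-mt}\zeta'(t/\tau)b(z)$. By \eqref{eq:wkb} and $\re m=s\chi$,
\[
\lim_{\lambda\to\infty}\frac{\norm{Pf_\lambda}_s}{\norm{f_\lambda}_s}\leq\frac{C_0^{2s}\norm{\zeta'}_{L^2}}{\tau\norm\zeta_{L^2}}.
\]
Since $\tau$ is arbitrary, the estimate fails. If $\Gamma$ is a lattice, subtracting the mean of $f_\lambda$ changes both norms by $O(1)$ and does not affect the limit.

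\smallskip
(2) Apply Proposition \ref{po:AB} with $\fu=\fg^+$ and $\fv=\fg^0\oplus\fg^-$, and let $t\geq0$. By \eqref{eq:ABx}, $AT_t$ decays exponentially on $\cH^r$ for every $r>0$, and
\begin{align}\label{eq:B1}
\norm{BT_{-t}g}_r\leq C_{r,\beta}e^{\beta t}\norm g_r\qquad\text{for all }r,\beta>0.
\end{align}
By (N1) and (K1), the adjoints $B_j^*$ are uniformly bounded on $\cH^N$. So \eqref{eq:mix} gives $\norm{B_jT_{-t}g}_{-N}\leq Ce^{-ct}\norm g_N$. On the other hand, \eqref{eq:AB} gives $\norm{B_jT_{-t}g}_N\leq C2^{-j}e^{ct/3}\norm g_{N+1}$. Using $\norm w^2\leq\norm w_{-N}\norm w_N$ and summing over $j$, we obtain
\begin{align}\label{eq:B2}
\norm{BT_{-t}g}\leq Ce^{-ct/3}\norm g_{N+1}.
\end{align}
Let $s>0$, $0<\epsilon<1$ and $\theta=\epsilon/(N+1)$. Interpolate \eqref{eq:B2}, with weight $\theta$, and \eqref{eq:B1}, with $r=s/(1-\theta)$ and $\beta<c\theta/3$. This shows that $BT_{-t}$ decays exponentially as an operator from $\cH^{s+\epsilon}$ to $\cH^s$.

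Hence $\tilde R=\int_0^\infty(BT_{-t}-AT_t)\,dt$ is bounded between these spaces. By monotonicity of the norms, this holds for all $s\geq0$ and $\epsilon>0$. On $\cH^\infty$ we have $\tilde RP=B+A=I$. Now apply Lemma \ref{le:avg}.

\smallskip
(3) Let $f_n$ violate (G). Near the identity use the coordinates $x=\big(\prod_Y\exp(t_YY)\big)a_t$, where $Y$ runs over $\cY^+\cup\cY^-$. Then $\pi(x)f_n-e^{-mt}f_n\to0$ uniformly on a neighbourhood of the identity. Choose $\zeta\in C_c^\infty(G)$, supported there, with $\int\zeta(x)e^{-mt}dx=1$. The vectors $f_n'=\int\zeta(x)\pi(x)f_n\,dx$ are bounded in every $\cH^k$, and $f'_n-f_n\to0$. For each $t>0$,
\[
\norm{Pf_n'}\leq t^{-1}\norm{T_tf_n'-f_n'}+t\norm{P^2f_n'}.
\]
So $Pf_n'\to0$ in $\cH$, and by interpolation in every $\cH^s$, while $\norm{f_n'}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:map}]
Put $T=\lambda\pi(a)$. Since $T-I=-(T^{-1}-I)T$, we may assume $\abs\lambda>1$. Let $\fu$ and $\fv$ collect the generalized eigenspaces of $\Ad(a)$ for the eigenvalues of modulus greater than and less than $\abs\lambda^{1/s}$, respectively. They do not depend on $s\in J$, and $\fu$ is a subalgebra of $\ad$-nilpotent elements. By \eqref{eq:ABx}, the norms of $AT^n$ and $BT^{-n}$ on $\cH^{s,q}$ decay exponentially as $n\to\infty$. Therefore
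\[
R=\sum_{n\geq1}BT^{-n}-\sum_{n\geq0}AT^n
\]
is bounded on $\cH^{s,q}$, and $R(T-I)=B+A=I$.
\end{proof}

\end{document}
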